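\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\G{\Gamma}
\def\g{\gamma}
\def\vf{\varphi}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\ad{\mathrm{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title[Decision problems for graph manifolds]{Conjugacy and isomorphism problems in groups of high dimensional graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the conjugacy and isomorphism problems for the fundamental groups of the high dimensional graph manifolds of Frigerio, Lafont and Sisto. The conjugacy problem is solvable for every such manifold of dimension at most $5$. In each dimension at least $6$ there is a closed one in which no algorithm decides whether two loops are freely homotopic. The isomorphism problem is solvable in all dimensions, so one can decide whether two closed graph manifolds are diffeomorphic.
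\end{abstract}

\maketitle

\section*{\bf Introduction}

The three problems of Dehn, namely the word, conjugacy and isomorphism problems, are solvable for groups of closed orientable $3$-manifolds (see the survey \cite{afw}). The solutions rest on the decomposition of the manifold along spheres and tori into geometric pieces. For the conjugacy problem this is the work of Sela \cite{sela} on knot groups and of Pr\'eaux \cite{preaux} in general. From dimension $4$ on, every finitely presented group is the group of a closed manifold, and all three problems are unsolvable. One may still ask what happens for manifolds which do decompose along tori into geometric pieces.

Frigerio, Lafont and Sisto \cite{fls} introduced such a class, the high dimensional graph manifolds. They solved the word problem in the irreducible case, and asked whether the conjugacy problem is solvable in the groups of these manifolds and whether the isomorphism problem is solvable among them. Special cases are known. The conjugacy problem is solvable when the manifold is nonpositively curved \cite{bh}. When all the pieces are hyperbolic the group is toral relatively hyperbolic, and the isomorphism algorithm of Dahmani and Groves \cite{dg} applies. Kim \cite{kim} has studied the word and conjugacy problems by means of the graph of groups decomposition, and we claim no novelty for these two problems in the irreducible case. In general, however, the groups contain distorted abelian subgroups and their splittings are not acylindrical \cite{fls}. We answer both questions for the whole class.

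\medskip
\noindent{\bf Main Theorem.}
{\sl
\begin{itemize}
\item[(A)] The group of a graph manifold of dimension $n\leq 5$ has a solvable conjugacy problem.
\item[(B)] For every $n\geq 6$ there is a closed orientable graph manifold of dimension $n$ whose group has an unsolvable conjugacy problem. All its pieces are copies of $E\times T^{n-3}$, where $E$ is the exterior of the Borromean rings.
\item[(C)] There is an algorithm which takes two finite presentations of groups of graph manifolds, of any dimensions, and decides whether the groups are isomorphic.
\end{itemize}}
\medskip

Here are the definitions. A {\it piece} of dimension $n\geq 3$ is a product $\overline N\times T^{n-m}$, where $2\leq m\leq n$ and $\overline N$ is obtained by truncating the cusps of a complete noncompact hyperbolic $m$-manifold $N$ of finite volume with toric cusps. The two factors are the {\it base} and the {\it fibre}. When $m=2$ we speak of a {\it surface piece}. A {\it graph manifold} is a connected manifold obtained from finitely many pieces by gluing some of their boundary tori in pairs by affine diffeomorphisms. A gluing between surface pieces must not identify their fibres. These are the {\it extended} graph manifolds of \cite{fls}. The examples of (B) have no surface piece, so the theorem also holds for the narrower class in which surface pieces are forbidden.

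The conjugacy problem is governed by one integer. Each gluing torus receives a fibre subgroup from either side. Call {\it overlap} of $M$ the largest rank of the intersection of two such subgroups. The {\it irreducible} manifolds of \cite{fls} are those of overlap $0$, and the overlap is always at most $n-3$. We prove that the conjugacy problem is solvable, in any dimension, when the overlap is at most $2$, and that it can be unsolvable when the overlap is $3$.

We first reduce conjugacy in $\pi_1(M)$ to the conjugacy, boundary parallelism and $2$-cosets problems in the pieces. This method is due to Sela \cite{sela} and Pr\'eaux \cite{preaux}, and the names of the problems are those of \cite{preaux}. For elements which are not conjugate into a piece, what is left is a linear system over $\Z$, as in Beeker's work on graphs of free abelian groups \cite{beeker}. For the other elements, acylindricity would end the argument in dimension $3$. Here an element can travel from fibre to fibre through arbitrarily many pieces, and we are left with an orbit problem for finitely many partially defined isomorphisms between lattices (theorem \ref{reduce}).

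In rank at most $2$ this comes down to the orbit problem for subgroups of $\GL_2(\Z)$, which was solved by Bogopolski, Martino and Ventura \cite{bmv}. The same authors found subgroups of $\GL_4(\Z)$ with unsolvable orbit problem. These would give examples of dimension $7$ by the construction of \S 6.3. To reach dimension $6$ we use the fact that our maps are only partially defined: the domains serve as the zero tests of a counter machine, which then runs in rank $3$.

For the isomorphism problem we use the theorem of \cite{fls} that isomorphisms preserve pieces. The bases contribute finitely many choices. The remaining freedom is an arithmetic group acting on the gluing matrices, and the algorithm of Grunewald and Segal \cite{gs} decides its orbits. Their algorithm plays a similar role for nilpotent parabolic subgroups in \cite{dt}.

\section{\bf The group of a graph manifold}

In this section we fix notation for the splitting of $\pi_1(M)$ and explain how it is given to an algorithm.

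\subsection{Splitting the group}
Let $X$ be the graph with one vertex for each piece of $M$ and one pair of opposite edges $e,\bar e$ for each gluing torus. The edge $e$ runs from $o(e)$ to $t(e)$. The group of the piece $v$ is
$$G_v=\G_v\times F_v,\qquad F_v\cong\Z^{n-m_v},$$
where the base is $\HH^{m_v}/\G_v$. We write $F_v$ additively. For each cusp of the base, choose a point $\xi\in\partial\HH^{m_v}$ representing it. Its stabilizer in $\G_v$, a {\it cusp subgroup}, acts on $\partial\HH^{m_v}\setminus\{\xi\}\cong\R^{m_v-1}$ as a lattice of translations. The chosen points lie in distinct orbits, and every parabolic element is conjugate into one of the chosen cusp subgroups. The group $\G_v$ is torsion-free with trivial centre, so $F_v$ is the centre of $G_v$.

An edge $e$ with origin $v$ determines one of the chosen points $\xi_e$ and its stabilizer $P_e$. Distinct edges determine distinct points. Put
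$$A_e=P_e\times F_v\cong\Z^{n-1}.$$
The gluing induces isomorphisms $\vf_e:A_e\to A_{\bar e}$ with $\vf_{\bar e}=\vf_e^{-1}$, and $\pi_1(M)$ is the fundamental group of this graph of groups.

\begin{lem}\label{maln}
Let $e,f$ be edges with origin $v$. Let $a\in A_e$ and $g\in G_v$ satisfy $gag^{-1}\in A_f$. If $a\notin F_v$, then $e=f$, $g\in A_e$ and $gag^{-1}=a$.
\end{lem}

\begin{proof}
Write $a=(p,x)$ with $p\neq1$, and $g=(\g,y)$. The only boundary point fixed by $\g p\g^{-1}$ is $\g\xi_e$. Hence $\g\xi_e=\xi_f$, which forces $e=f$ and $\g\in P_e$. Finally $A_e$ is abelian.
\end{proof}

\subsection{The fibre system}
A {\it lattice system} consists of a finite connected graph, a free abelian group $F_v$ of finite rank for each vertex, a direct summand $K_e$ of $F_{o(e)}$ for each edge, and isomorphisms $\psi_e:K_e\to K_{\bar e}$ with $\psi_{\bar e}=\psi_e^{-1}$. Its {\it rank} is the largest rank of a $K_e$, or $0$ if there is no edge. A {\it move} replaces $x\in K_e$ by $\psi_e(x)$. For $x,y$ in the disjoint union of the $F_v$, write $x\approx y$ if a finite chain of moves leads from $x$ to $y$. The {\it orbit problem} of the system is to decide this relation.

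The {\it fibre system} of $M$ is given by the graph $X$, the groups $F_v$, and
$$K_e=F_{o(e)}\cap\vf_e^{-1}(F_{t(e)}),\qquad \psi_e=\vf_e|_{K_e}.$$
Its rank is the overlap of $M$.

\begin{lem}\label{rank}
The fibre system of a graph manifold of dimension $n$ is a lattice system of rank at most $n-3$.
\end{lem}

\begin{proof}
The groups $F_{o(e)}$ and $\vf_e^{-1}(F_{t(e)})$ are direct summands of $A_e$. So $A_e/K_e$ is torsion-free, and $K_e$ is a direct summand of $F_{o(e)}$. Clearly $\vf_e(K_e)=K_{\bar e}$. If one of the two pieces is not a surface piece, its fibre has rank at most $n-3$. Otherwise $K_e$ is the intersection of two distinct summands of rank $n-2$, and has smaller rank.
\end{proof}

\subsection{Describing the manifold algorithmically}\label{descr}
We work in the hyperboloid model and compute with real algebraic numbers. First order statements about them are decidable by Tarski's theorem.

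Say that a base $\HH^m/\G$ is {\it explicit} if we are given a finite-sided convex fundamental polyhedron $D$ and its side-pairings, all with algebraic coefficients. Every base can be made explicit. For $m\geq3$, rigidity allows one to conjugate $\G$ to a group of matrices with algebraic entries \cite{gr}. One then takes the Dirichlet polyhedron at an algebraic point, which has finitely many sides \cite[Chapter 12]{rat}. For $m=2$ we may change the metric without changing the graph of groups, and we glue the surface from ideal triangles without shearing.

Conversely, one can check whether a polyhedron with side-pairings is an explicit base. It must be the convex hull of finitely many vertices, at least one of them ideal. It must satisfy the hypotheses of Poincar\'e's polyhedron theorem, which are finitely many algebraic conditions \cite{ep}. A closed chain of pairings at a face must give the identity, so that $\G$ is torsion-free, and a closed chain at an ideal vertex must give a translation, so that the cusps are toric. These last conditions need only be tested on finitely many generating chains. From $D$ one reads off a presentation of $\G$, a point for each cusp and a basis of each cusp subgroup. The word problem in $\G$ is solved by multiplying matrices.

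A {\it description} of $M$ consists of $X$, explicit bases, the points $\xi_e$ and the integer matrices of the $\vf_e$. Every isomorphism $A_e\to A_{\bar e}$ is induced by an affine diffeomorphism, and the condition on surface pieces can be checked. So the descriptions can be enumerated, and each yields a presentation. Given any finite presentation of the group of a graph manifold, we run through all descriptions and all sequences of Tietze transformations. In finite time this finds a description together with an explicit isomorphism. From now on we therefore assume that a description is given.

\section{\bf The conjugacy criterion}

We recall how conjugacy is read on cyclically reduced words. The criterion is standard Bass--Serre theory. For the splitting of a Haken $3$-manifold it is \cite[Theorem 3.1]{preaux}.

\subsection{Cyclically reduced loops}
Consider the group generated by the $G_v$ and by the edges of $X$, with the relations $\bar e=e^{-1}$ and $a\,e=e\,\vf_e(a)$ for $a\in A_e$. A {\it path} is a product $g_1e_1\cdots g_le_lg_{l+1}$, where $e_1\cdots e_l$ is an edge path in $X$ and each $g_i$ lies in the group of the corresponding vertex. It is a {\it loop} if the edge path is closed. The loops at a base vertex form the group $\pi_1(M)$. Two loops $u,u'$ at $v,v'$ are called {\it conjugate} if $u'=p^{-1}up$ for some path $p$ from $v$ to $v'$. In $\pi_1(M)$ this is ordinary conjugacy.

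The Bass--Serre tree $T$ has vertices $pG_v$, where $p$ is a path from the base vertex to $v$. When $o(e)=v$ it has an edge $pA_e$ from $pG_v$ to $peG_{t(e)}$.

A loop is {\it cyclically reduced of length} $0$ if it is an element of some $G_v$. It is {\it cyclically reduced of length} $l\geq1$ if it is written $g_1e_1\cdots g_le_l$, with $g_i\notin A_{e_i}$ whenever $e_i=\bar e_{i-1}$. Indices are taken modulo $l$.

An element $(\g,x)\in G_{o(e)}$ lies in $A_e$ exactly when $\g\xi_e=\xi_e$. We can test this, and then find its coordinates in $A_e$ by a search. Using cyclic permutations and the relation $\bar e\,a\,e=\vf_e(a)$, we can thus compute a cyclically reduced conjugate of any loop.

\subsection{The criterion}

\begin{thm}\label{crit}
Two cyclically reduced loops $u,u'$ are conjugate if and only if they have the same length $l$ and one of the following holds.
\begin{itemize}
\item[$(i)$] $l=0$, and one passes from $u$ to $u'$ by conjugations inside vertex groups and by replacements of an element $a\in A_e$ by $\vf_e(a)$.
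\item[$(ii)$] $l\geq1$, and after a cyclic permutation of $u'$ one has $u=g_1e_1\cdots g_le_l$ and $u'=g'_1e_1\cdots g'_le_l$, and there are $a_i\in A_{e_i}$ such that
\begin{equation}\label{eqn}
g_i=\vf_{e_{i-1}}(a_{i-1})\;g'_i\;a_i^{-1}\qquad\text{for all $i$ modulo $l$.}
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
The conditions are sufficient: in $(i)$ we have $\vf_e(a)=e^{-1}ae$, and in $(ii)$ the element $\vf_{e_l}(a_l)$ conjugates $u'$ to $u$.

Conversely, let $w=pup^{-1}=p'u'p'^{-1}\in\pi_1(M)$, where $p,p'$ end at $v,v'$. The translation length of $w$ on $T$ equals the length of $u$ and also that of $u'$.

If it is $0$, then $w$ fixes the segment from $pG_v$ to $p'G_{v'}$. For each edge $qA_e$ of this segment, $a=q^{-1}wq$ lies in $A_e$ and $(qe)^{-1}w(qe)=\vf_e(a)$. Changing the representative of a vertex conjugates inside the vertex group. This gives $(i)$.

Otherwise $pG_v$ and $p'G_{v'}$ lie on the axis of $w$. Multiply $p'$ by a power of $u'$ and by an initial part of $u'$, and permute $u'$ cyclically to match, so that these vertices coincide. Then $p'=pb$ with $b\in G_v$, and
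$$g_1e_1\cdots g_le_l\,b=(bg_1')e'_1\cdots g'_le'_l .$$
Both sides are reduced. By the normal form theorem \cite[I.5.2]{serre}, $e_i=e_i'$ for all $i$, and there are $a_i\in A_{e_i}$ with $g_1=bg_1'a_1^{-1}$, with (\ref{eqn}) for $2\leq i\leq l$, and with $b=\vf_{e_l}(a_l)$. This gives $(ii)$.
\end{proof}

\section{\bf Reducing the conjugacy problem to the fibres}

We now show that the fibre system carries the whole difficulty of the conjugacy problem.

\subsection{Three problems in the bases}
The following proposition is proved in \S 4.

\begin{prop}\label{three}
For an explicit base $\HH^m/\G$ there are algorithms for the following problems.
\begin{itemize}
\item[$(a)$] {\rm (Boundary parallelism.)} Decide whether $\g\neq1$ is conjugate into one of the chosen cusp subgroups, and if so find a conjugator.
\item[$(b)$] {\rm (Conjugacy.)} Decide whether two elements are conjugate.
\item[$(c)$] {\rm (2-cosets.)} Let $P,Q$ be cusp subgroups fixing $\xi,\eta$, and let $\g,\g'\in\G$ with $\g'\eta\neq\xi$. Find all $(p,q)\in P\times Q$ with $\g=p\g'q^{-1}$. There is at most one such pair.
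\end{itemize}
\end{prop}

\subsection{Loops of positive length}

\begin{lem}\label{pos}
In any graph manifold, conjugacy of cyclically reduced loops of positive length is decidable.
\end{lem}

\begin{proof}
We treat each of the finitely many cyclic permutations in theorem \ref{crit}$(ii)$. Write $g_i=(\g_i,x_i)$ and $g'_i=(\g'_i,x'_i)$. Take as unknowns $a_i=(q_i,y_i)\in A_{e_i}$ and $b_i=(p_i,z_i)\in A_{\bar e_{i-1}}$. Then (\ref{eqn}) becomes
$$\g_i=p_i\g_i'q_i^{-1},\qquad x_i=z_i+x_i'-y_i,\qquad (p_i,z_i)=\vf_{e_{i-1}}(q_{i-1},y_{i-1}).$$
We have $\g_i'\xi_{e_i}\neq\xi_{\bar e_{i-1}}$. Indeed, equality would give $e_i=\bar e_{i-1}$ and $g_i'\in A_{e_i}$, whereas $u'$ is cyclically reduced. So proposition \ref{three}$(c)$ either shows that the first equations have no solution, or computes all the $p_i$ and $q_i$. The other equations then form a finite linear system over $\Z$ in the $y_i$ and $z_i$, and its solvability is decidable.
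\end{proof}

\subsection{The reduction}

\begin{thm}\label{reduce}
Two elements $x\in F_v$ and $y\in F_w$ are conjugate if and only if $x\approx y$. The conjugacy problem in $\pi_1(M)$ is solvable if and only if the orbit problem of the fibre system of $M$ is solvable.
\end{thm}

\begin{proof}
Form a graph $\mathcal C$ whose vertices are the conjugacy classes of the groups $G_v$, for all $v$. For each edge $e$ and each $a\in A_e$, join the class of $a$ to the class of $\vf_e(a)$. By theorem \ref{crit}$(i)$, two loops of length $0$ are conjugate exactly when their classes lie in the same component of $\mathcal C$.

A central class is a single element of some $F_v$. By lemma \ref{maln}, for a noncentral class there is at most one pair $(e,a)$ with $a\in A_e$ in that class. So a noncentral class has at most one neighbour, and cannot be an interior vertex of a simple path. Two central classes are joined by an edge exactly when they differ by a move. This proves the first assertion, and with it the ``only if'' part of the second.

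Suppose now that the orbit problem is solvable. By \S 2 and lemma \ref{pos}, it remains to compare two loops of length $0$. If one of their classes is noncentral, proposition \ref{three}$(a)$ finds its neighbour or shows that it has none. If there is none, or if the neighbour is noncentral, the component has at most two vertices, both known. We then conclude by proposition \ref{three}$(b)$. Otherwise we replace the class by its central neighbour. After doing this for both loops, we only have to compare two central classes, which is an instance of the orbit problem.
\end{proof}

\section{\bf The problems in a hyperbolic base}

In this section we prove proposition \ref{three}, together with a fourth algorithm needed in \S 7. The arguments are classical hyperbolic geometry. Let $\HH^m/\G$ be an explicit base with polyhedron $D$, and fix an algebraic point $o$ in the interior of $D$. Bounds on distances are always rounded up to numbers with rational exponential, so that the conditions they impose are algebraic.

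\subsection{Preliminaries}

\begin{lem}\label{ball}
\begin{itemize}
\item[$(i)$] Given $R$, one can list the $\g\in\G$ with $d(o,\g o)\leq R$.
\item[$(ii)$] Given $t$, one can compute $r$ with the following property. If a generating set of $\G$ moves a point $y\in D$ by at most $t$, then $d(o,y)\leq r$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Take an open ball about $o$ of radius greater than $R$. Finitely many tiles $\g D$ meet it, and any two of them are joined by a chain of such tiles in which consecutive ones share a side. We find them all by exploring from $D$.

$(ii)$ Put an ideal vertex $\xi$ of $D$ at infinity in the upper half-space. Let $H_\xi$ be the horoball of points whose height exceeds the length of a chosen nontrivial translation in the stabilizer of $\xi$. By Shimizu's lemma \cite[\S 12.6]{rat}, any $\g\in\G$ with $\g H_\xi\cap H_\xi\neq\emptyset$ fixes $\xi$. Since $\G$ does not fix $\xi$, the point $y$ cannot lie at depth greater than $t$ in $H_\xi$. Removing these deeper horoballs from $D$, at all its ideal vertices, leaves a compact semialgebraic set which contains $y$. We find $r$ by trying larger and larger values.
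\end{proof}

\subsection{Solving the three problems}

\begin{proof}[Proof of proposition \ref{three}]
$(a)$ A nontrivial element is loxodromic if its matrix has a real eigenvalue greater than $1$, and parabolic otherwise. A loxodromic element is not conjugate into a cusp subgroup. A parabolic one is, and we enumerate its conjugates until one fixes a chosen point.

$(b)$ Conjugate elements have the same type. A parabolic element is conjugate to exactly one element of the union of the chosen cusp subgroups, by the argument of lemma \ref{maln}, so $(a)$ settles this case. Let $\g,\g'$ be loxodromic, and let $x,x'$ be the projections of $o$ on their axes. If $\delta\g\delta^{-1}=\g'$, then $\delta x$ lies on the axis of $\g'$. After multiplying $\delta$ on the left by a power of $\g'$, we have $d(\delta x,x')\leq d(o,\g'o)$. Then
$$d(o,\delta o)\leq d(o,x')+d(o,\g'o)+d(o,x),$$
and lemma \ref{ball}$(i)$ leaves finitely many $\delta$ to test.

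$(c)$ A solution satisfies $p(\g'\eta)=\g\eta$. So $\g\eta\neq\xi$, and $p$ is the unique translation of $\partial\HH^m\setminus\{\xi\}$ which takes $\g'\eta$ to $\g\eta$. We compute this translation and test whether it has integer coordinates in the basis of $P$. If it does, then $q=\g^{-1}p\g'$ fixes $\eta$ and so belongs to $Q$.
\end{proof}

\subsection{Listing the isomorphisms}

\begin{prop}\label{list}
Given explicit bases $\HH^m/\G$ and $\HH^m/\G'$ with $m\geq3$, one can compute a finite set of isomorphisms $\G\to\G'$ which contains all of them up to inner automorphisms of $\G'$.
\end{prop}

\begin{proof}
Let $\g_i$ and $\g'_j$ be the given generators. Choose $t$ bounding all the distances $d(o,\g_io)$ and $d(o',\g_j'o')$, and let $r$ be given by lemma \ref{ball}$(ii)$ for $\G'$. By Mostow--Prasad rigidity \cite{prasad}, an isomorphism $\alpha$ is conjugation by an isometry $g$. After composing with an inner automorphism, we may assume $go\in D'$. The $\alpha(\g_i)$ generate $\G'$ and move $go$ by at most $t$, so $d(o',go)\leq r$. Hence each $\alpha(\g_i)$ moves $o'$ by at most $t+2r$, and each $\alpha^{-1}(\g_j')$ moves $o$ by at most $t+2r$.

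Lemma \ref{ball}$(i)$ now gives finitely many candidates for the pair $(\alpha,\alpha^{-1})$ on the generators. Using the presentations and the word problem, we keep those which define mutually inverse homomorphisms.
\end{proof}

\section{\bf The case of overlap at most two}

Here we prove part (A). The first lemma is due to Bogopolski, Martino and Ventura \cite{bmv}. We recall the argument.

\begin{lem}\label{gl2}
Given generators of a finitely generated subgroup $H\leq\GL_2(\Z)$ and primitive vectors $s,s'\in\Z^2$, one can decide whether $s'\in Hs$.
\end{lem}

\begin{proof}
Choose $c\in\GL_2(\Z)$ with $cs=s'$. The stabilizer $U$ of $s$ is an explicit infinite dihedral group, and we must decide whether $H$ meets $cU$. Let $L$ be a free subgroup of finite index in $\GL_2(\Z)$. Schreier's method writes $H$ and $cU$ as finite unions of left cosets of explicit finitely generated subgroups of $L$. Two such cosets can meet only if they lie in the same coset of $L$, and then we translate both into $L$. In a free group, the reduced words in such a coset are recognized by a finite automaton which one can construct. So emptiness of the intersection is decidable.
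\end{proof}

\begin{prop}\label{two}
A lattice system of rank at most $2$ has a solvable orbit problem.
\end{prop}

\begin{proof}
We want to decide whether $x\approx y$. The zero vectors form one class. Since the $K_e$ are direct summands, moves preserve the greatest common divisor of the coordinates, and for $d\geq1$ we have $dx\approx dy$ if and only if $x\approx y$. So we may assume that $x$ and $y$ are primitive.

Call {\it plane} a subgroup of some $F_v$ which equals a $K_e$ of rank $2$. Two distinct planes in the same $F_v$ meet in rank at most $1$. Let $S$ be the finite set consisting of $x$, $y$, the generators of the $K_e$ of rank $1$, and the generators of the rank $1$ intersections of two planes. Let $Y$ be the graph whose vertices are the planes, with an edge from $K_e$ to $K_{\bar e}$ for each $e$ such that $K_e$ has rank $2$. An edge path in $Y$ defines an isomorphism between planes, by composing the $\psi_e$.

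Say that $s,s'\in S$ are {\it linked} in either of the following cases:
\begin{itemize}
\item[--] they differ by a move along a $K_e$ of rank $1$;
\item[--] there are planes $\Pi\ni s$ and $\Pi'\ni s'$, and a path in $Y$ from $\Pi$ to $\Pi'$ whose isomorphism takes $s$ to $s'$.
\end{itemize}
Linked vectors are equivalent. Conversely, take a chain of moves from $x$ to $y$ and cut it at every term which lies in $S$. If one of the resulting subchains uses a $K_e$ of rank $1$, both ends of that move are in $S$, so it is the whole subchain. Otherwise all its moves use planes. Each of its interior terms is primitive and not in $S$, so it lies in only one plane, and the successive moves form a path in $Y$. Thus $x\approx y$ if and only if $x$ and $y$ are joined by a chain of linked elements of the finite set $S$.

It remains to decide the second kind of link, for given $\Pi$ and $\Pi'$ in the same component of $Y$. Let $h:\Pi\to\Pi'$ be the isomorphism of one path. Those of all paths form the set $hH$, where $H$ is the image of $\pi_1(Y,\Pi)$ in $\GL(\Pi)\cong\GL_2(\Z)$. We know finitely many generators of $H$, so lemma \ref{gl2} decides whether $h^{-1}s'\in Hs$.
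\end{proof}

Theorem \ref{reduce}, proposition \ref{two} and lemma \ref{rank} give the following statement, which contains part (A).

\begin{thm}
The group of a graph manifold of overlap at most $2$ has a solvable conjugacy problem. This applies to every graph manifold of dimension at most $5$.
\end{thm}

All the steps are uniform. By \S\ref{descr}, a single algorithm works for all these groups, with a finite presentation as part of its input.

\section{\bf The case of dimension at least six}

To prove part (B) we build a lattice system of rank $3$ with unsolvable orbit problem, and realize it as a fibre system.

\subsection{Counter machines}
A counter machine has finitely many counters $c_1,c_2,\ldots$ holding nonnegative integers, and a finite set $Q$ of states. There is an initial state $q_0$ and a halting state $q_\infty$. Every state $q\neq q_\infty$ carries exactly one instruction, of one of two forms:
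\begin{itemize}
\item[--] add $1$ to $c_i$ and go to $q'$;
\item[--] if $c_i>0$, subtract $1$ from $c_i$ and go to $q'$, and otherwise go to $q''$.
\end{itemize}
Fix a recursively enumerable set $W$ of nonnegative integers which is not recursive. By Minsky's theorem \cite[Chapters 11 and 14]{minsky}, there is a machine which, started with the counters $(j,0,\ldots,0)$, halts if and only if $j\in W$. By adding instructions we may assume that it empties all its counters before halting.

Encode the counters by $N=\prod\ell_i^{c_i}$, where $\ell_1=2,\ell_2=3,\ldots$ are the primes. The two forms of instruction become the following rules, in which $k$ ranges over $\Z$:
\begin{gather*}
(q,k)\mapsto(q',\ell_ik);\\
(q,\ell_ik)\mapsto(q',k)\quad\text{and}\quad(q,\ell_ik+r)\mapsto(q'',\ell_ik+r)\ \text{ for }0<r<\ell_i.
\end{gather*}
So we have finitely many rules of the shape
\begin{equation}\label{rule}
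(q,\,bk+r)\mapsto(q',\,ak+s)\qquad(k\in\Z),\quad\text{with } a,b\geq1.
\end{equation}
Their domains are disjoint. They define a partial map $\sigma$ of $Q\times\Z$, which is undefined in the state $q_\infty$. Let $\equiv$ be the equivalence relation generated by $c\equiv\sigma(c)$. The next lemma is the usual observation, going back to Post, that backward steps are harmless for a deterministic machine.

\begin{lem}\label{halt}
One has $(q_0,2^j)\equiv(q_\infty,1)$ if and only if $j\in W$.
\end{lem}

\begin{proof}
Since $\sigma$ is single-valued, the relation ``$\sigma^i(c)=\sigma^{i'}(c')$ for some $i,i'\geq0$'' is transitive, so it coincides with $\equiv$. As $\sigma$ is undefined at $(q_\infty,1)$, the class of this point consists of the points whose forward orbit reaches it.
\end{proof}

\subsection{A system of rank three}

\begin{prop}\label{system}
There is a lattice system with unsolvable orbit problem, in which every $F_v$ is $\Z^3$, every $K_e$ has rank $2$ or $3$, and every vertex has valence $3$.
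\end{prop}

\begin{proof}
Take one vertex for each state and one for each rule, each carrying a copy of $\Z^3$ with coordinates $(x,y,z)$. For a rule $\rho$ as in (\ref{rule}), add the following three edges and their opposites:
$$
\begin{array}{lll}
\text{from $q$ to $\rho$, with domain $\{y=0\}$:}&\quad&(x,0,z)\mapsto(x-rz,\,0,\,z),\\[2pt]
\text{from $\rho$ to $\rho$, with domain $\Z^3$:}&&(x,y,z)\mapsto(x-bz,\,y+az,\,z),\\[2pt]
\text{from $\rho$ to $q'$, with domain $\{x=0\}$:}&&(0,y,z)\mapsto(y+sz,\,0,\,z).
\end{array}
$$
Each map is an isomorphism between direct summands. Call the second one $\tau$. It multiplies by $a/b$ by emptying one coordinate into the other, as in Minsky's two-counter machines. We keep only the component of $q_0$, which contains $q_\infty$ because $W$ is not empty.

Identify $(q,N)\in Q\times\Z$ with the vector $(N,0,1)\in F_q$. We claim that $\approx$ and $\equiv$ agree on these vectors. An application of the rule $\rho$ is realized by
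$$(bk+r,0,1)\longmapsto(bk,0,1)\stackrel{\tau^k}{\longmapsto}(0,ak,1)\longmapsto(ak+s,0,1).$$
Conversely, consider a chain of moves between two such vectors. All its terms have $z=1$, since moves preserve $z$. The terms which lie at a state have $y=0$, since every edge leaving a state has domain $\{y=0\}$. Cut the chain at these terms. Each subchain enters some $F_\rho$, stays in one orbit
$$\{(x-bk,\,y+ak,\,1):k\in\Z\}$$
of $\tau$, and leaves. As $a$ and $b$ are nonzero, this orbit meets each of $\{y=0\}$ and $\{x=0\}$ at most once. If the subchain leaves along the edge by which it entered, its two ends are therefore equal. If not, the orbit contains a point $(x,0,1)$ and a point $(0,y,1)$, and then $(x,y)=(bk,ak)$ for some $k\in\Z$. The two ends are $(q,bk+r)$ and $(q',ak+s)$, in some order. This proves the claim. By lemma \ref{halt} the orbit problem is unsolvable.

Finally, replace each vertex of valence $d$ by a cycle of length $d$. Each vertex of the cycle receives a copy of $\Z^3$ and one of the $d$ outgoing edges, and the edges of the cycle carry the identity of $\Z^3$. All valences become $3$, and the relation $\approx$ is unchanged up to identifying the copies.
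\end{proof}

\subsection{Constructing the manifold}
The complement of the Borromean rings is an orientable hyperbolic $3$-manifold of finite volume with three toric cusps \cite[\S 10.3]{rat}. So $E\times T^3$ is a piece of dimension $6$ with three boundary tori.

\begin{lem}\label{realize}
The system of proposition \ref{system} is the fibre system of a closed orientable graph manifold whose pieces are copies of $E\times T^3$.
\end{lem}

\begin{proof}
Take an oriented copy of $E\times T^3$ for each vertex $v$. Identify its fibre subgroup with $F_v$, and assign its three boundary tori to the three edges with origin $v$. For each pair $e,\bar e$ we define an isomorphism
$$\vf_e:P_e\times F_{o(e)}\longrightarrow P_{\bar e}\times F_{t(e)}$$
which extends $\psi_e$. Let $p_1,p_2$ and $p_1',p_2'$ be bases of $P_e$ and $P_{\bar e}$.

If $K_e$ has rank $3$, send $p_1$ to $p_1'$ and $p_2$ to $(p_2')^{\pm1}$. If $K_e$ has rank $2$, write $F_{o(e)}=K_e\oplus\Z c$ and $F_{t(e)}=K_{\bar e}\oplus\Z c'$, and set
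$$c\mapsto p_1',\qquad p_1\mapsto c',\qquad p_2\mapsto(p_2')^{\pm1}.$$
In both cases $\vf_e$ takes a basis to a basis, and $F_{o(e)}\cap\vf_e^{-1}(F_{t(e)})=K_e$. Choose the sign so that $\vf_e$ reverses the boundary orientations, and glue by an affine diffeomorphism inducing $\vf_e$.
\end{proof}

\begin{proof}[Proof of part {\rm (B)}]
Let $M$ be the $6$-manifold of lemma \ref{realize}. By theorem \ref{reduce}, the conjugacy problem in $\pi_1(M)$ is unsolvable. For $n>6$, the product $M\times T^{n-6}$ is a closed orientable graph manifold with pieces $E\times T^{n-3}$. Two elements of $\pi_1(M)$ are conjugate in $\pi_1(M)\times\Z^{n-6}$ if and only if they are conjugate in $\pi_1(M)$.
\end{proof}

The proof shows a little more. By lemma \ref{halt}, there is one fixed loop in $M$, representing $(1,0,1)\in F_{q_\infty}$, such that free homotopy to this loop is already undecidable.

\section{\bf Solution to the isomorphism problem}

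Let $M$ and $M'$ be graph manifolds given by descriptions. Objects attached to $M'$ carry a prime, and $\ad(g)$ denotes conjugation by $g$. We use the following two results.

\begin{thm}[Frigerio--Lafont--Sisto {\cite[Introduction]{fls}}]\label{FLS}
Let $\theta:\pi_1(M)\to\pi_1(M')$ be an isomorphism.
\begin{itemize}
\item[$(i)$] It takes each conjugate of the group of a piece of $M$ onto a conjugate of the group of a piece of $M'$.
\item[$(ii)$] If no boundary component of $M$ or $M'$ lies in a surface piece, it is induced by a diffeomorphism.
\end{itemize}
\end{thm}

\begin{thm}[Grunewald--Segal {\cite[Algorithm A]{gs}}]\label{GS}
There is an algorithm whose input is an algebraic subgroup $\mathbf D\leq\GL_N$ given by equations over $\Q$, a rational linear action of $\mathbf D$ on $\Q^d$ given by explicit formulas over $\Q$, and two vectors of $\Q^d$. It decides whether these vectors lie in the same orbit of $\mathbf D(\Z)=\mathbf D\cap\GL_N(\Z)$.
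\end{thm}

\subsection{Reducing to the pieces}

\begin{lem}\label{gog}
The groups $\pi_1(M)$ and $\pi_1(M')$ are isomorphic if and only if $M$ and $M'$ have the same dimension and there exist
\begin{itemize}
\item[--] a graph isomorphism $X\to X'$, written $v\mapsto v'$ and $e\mapsto e'$,
\item[--] isomorphisms $\theta_v:G_v\to G'_{v'}$ and elements $g_e\in G'_{o(e')}$,
\end{itemize}
such that $\ad(g_e)\circ\theta_{o(e)}$ restricts to an isomorphism $\theta_e:A_e\to A'_{e'}$ and
\begin{equation}\label{comp}
\theta_{\bar e}\circ\vf_e=\vf'_{e'}\circ\theta_e\qquad\text{for every edge $e$.}
\end{equation}
\end{lem}

\begin{proof}
Given such data, send $g\in G_v$ to $\theta_v(g)$ and $e$ to $g_e^{-1}e'g_{\bar e}$. By (\ref{comp}) this respects the relations of \S 2.1. It takes loops to loops and has an inverse of the same form, so the groups are isomorphic.

Conversely, let $\theta$ be an isomorphism. Vertex stabilizers in $T$ are nonabelian and edge stabilizers are abelian, so distinct vertices have distinct stabilizers. Theorem \ref{FLS}$(i)$, applied to $\theta$ and $\theta^{-1}$, therefore gives a $\theta$-equivariant bijection $f$ from the vertices of $T$ to those of $T'$. The largest rank of a free abelian subgroup of $G_v$ is $n-1$, so the dimensions agree.

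The common stabilizer of two adjacent vertices has rank $n-1$. That of two distinct nonadjacent vertices fixes two edges at an intermediate vertex. By lemma \ref{maln} it lies in the centre of the stabilizer of that vertex, and so has rank at most $n-2$. Hence $f$ is an isomorphism of trees, and it induces a graph isomorphism $X\to X'$.

For each $v$ choose a path $p_v$ from the base vertex to $v$, and a path $p'_v$ with $f(p_vG_v)=p_v'G'_{v'}$. For a path $u$ from $v$ to $w$, put
$$\Theta(u)=p_v'^{-1}\,\theta(p_vup_w^{-1})\,p_w'.$$
This map respects concatenation and restricts to isomorphisms $\theta_v:G_v\to G'_{v'}$. Since $f$ preserves adjacency, $\Theta(e)$ has the form $g_e^{-1}e'g_{\bar e}$. Applying $\Theta$ to $A_e=G_{o(e)}\cap eG_{t(e)}e^{-1}$ gives $\theta_{o(e)}(A_e)=g_e^{-1}A'_{e'}g_e$. Applying it to $a\,e=e\,\vf_e(a)$ gives (\ref{comp}).
\end{proof}

\subsection{The contribution of the bases}
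Assume that the dimensions agree, and fix one of the finitely many graph isomorphisms $X\to X'$. The map $\theta_v$ must take the centre $F_v$ onto the centre $F'_{v'}$, so we may assume $m_v=m'_{v'}$ for all $v$. The isomorphisms $G_v\to G'_{v'}$ are then exactly the maps
$$\theta_v(\g,x)=\big(\alpha_v(\g),\;h_v(\g)+B_vx\big),$$
where $\alpha_v:\G_v\to\G'_{v'}$ and $B_v:F_v\to F'_{v'}$ are isomorphisms and $h_v:\G_v\to F'_{v'}$ is a homomorphism. These three maps can be chosen independently. Conjugation does not affect the second coordinate, so for $o(e)=v$ we get
\begin{equation}\label{theta}
\theta_e(p,x)=\big(\alpha_e(p),\;h_v(p)+B_vx\big),
\end{equation}
where $\alpha_e:P_e\to P'_{e'}$ is the restriction of $\ad(\delta_e)\circ\alpha_v$ for some $\delta_e\in\G'_{v'}$. Call a family of isomorphisms $(\alpha_e:P_e\to P'_{e'})_{o(e)=v}$ {\it admissible} if it arises in this way from one isomorphism $\alpha_v$. If $X$ has no edge, the empty family is admissible exactly when $\G_v\cong\G'_{v'}$.

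\begin{lem}\label{adm}
At each vertex there are finitely many admissible families, and one can list them.
\end{lem}

\begin{proof}
Suppose $m_v\geq3$. It suffices to treat each $\alpha_v$ in the list of proposition \ref{list}. It is induced by an isometry, so it takes $P_e$ onto a conjugate of exactly one chosen cusp subgroup. Proposition \ref{three}$(a)$, applied to the image of a nontrivial element of $P_e$, finds this subgroup and a conjugator $\delta_e$. We discard $\alpha_v$ unless the subgroup is $P'_{e'}$ for every $e$. As $P'_{e'}$ is abelian and equal to its normalizer, $\alpha_e$ does not depend on the choice of $\delta_e$.

Suppose $m_v=2$. The $P_e$ are infinite cyclic, so there are only finitely many families. The groups $\G_v$ and $\G'_{v'}$ are free, and we find bases by Tietze transformations. Let $p_e$ generate $P_e$. A family is admissible if and only if some isomorphism takes the conjugacy class of $p_e$ to that of $\alpha_e(p_e)$, for all $e$ at once. Whitehead's algorithm for tuples of conjugacy classes decides this \cite[\S I.4]{ls}.
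\end{proof}

\subsection{The contribution of the fibres}

\begin{proof}[Proof of part {\rm (C)}]
By \S\ref{descr} we obtain descriptions from the two presentations. By lemmas \ref{gog} and \ref{adm}, we may fix a graph isomorphism and an admissible family at each vertex, out of a finite list. It remains to decide whether there are $h_v$ and $B_v$ such that the maps (\ref{theta}) satisfy (\ref{comp}).

Identify $F'_{v'}$ with $F_v$ by a choice of bases, and $P'_{e'}$ with $P_e$ by $\alpha_e$. Then $\vf_e$ and $\vf'_{e'}$ both belong to $\Hom(A_e,A_{\bar e})$. Let $H_v$ be the abelianization of $\G_v$ modulo torsion, and let $\iota_e:P_e\to H_{o(e)}$ be the natural map. These are computable, and $h_v$ is an arbitrary element of $\Hom(H_v,F_v)$.

Let $\mathbf D_v$ be the algebraic group of invertible block matrices on $H_v\oplus F_v$ of the form shown on the left below. For $o(e)=v$, the formula
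$$
\begin{pmatrix}I&0\\ h&B\end{pmatrix}\longmapsto
\begin{pmatrix}I&0\\ h\,\iota_e&B\end{pmatrix}
$$
defines a rational representation $\rho_e$ of $\mathbf D_v$ on $(P_e\oplus F_v)\otimes\Q$. We regard it as a representation of $\mathbf D=\prod_v\mathbf D_v$. The elements $\delta\in\mathbf D(\Z)$ are exactly the possible choices of all the $h_v$ and $B_v$, and (\ref{theta}) says that $\theta_e=\rho_e(\delta)$.

Now $\mathbf D$ acts linearly and rationally on $\bigoplus_e\Hom(A_e,A_{\bar e})\otimes\Q$ by
$$\delta\cdot(\lambda_e)_e=\big(\rho_{\bar e}(\delta)\,\lambda_e\,\rho_e(\delta)^{-1}\big)_e .$$
Condition (\ref{comp}) reads $\delta\cdot(\vf_e)_e=(\vf'_{e'})_e$. Theorem \ref{GS} decides whether such a $\delta\in\mathbf D(\Z)$ exists.
\end{proof}

\begin{cor}
There is an algorithm which takes triangulations of two closed graph manifolds and decides whether they are diffeomorphic. The same algorithm decides whether they are homeomorphic, and whether they are homotopy equivalent.
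\end{cor}

\begin{proof}
By theorem \ref{FLS}$(ii)$, each of the three conditions holds exactly when the fundamental groups are isomorphic. A triangulation gives a presentation, and part (C) applies.
\end{proof}

\end{document}
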